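\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Algebras whose relation-extension is cluster-tilted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Given an acyclic quiver $Q$ and a set $V$ of its points, we construct an
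algebra $\Lambda(Q,V)$ of global dimension at most two. Let $C$ be any algebra
of global dimension at most two, and $E=\Ext^2_C(DC,C)$. We prove that the
relation-extension $C\ltimes E$ is cluster-tilted if and only if
$E\otimes_CE=0$ and $C$ is derived equivalent to some $\Lambda(Q,V)$ with $V$
convex. The tensor algebra of $E$ is cluster-tilted if and only if $C$ is
derived equivalent to some $\Lambda(Q,V)$ with $V$ arbitrary. We classify these
algebras up to derived equivalence, extending to all acyclic quivers the
classification obtained by Amiot and Oppermann for trees and for type
$\tilde A$.
\end{abstract}

\section{Introduction}

Cluster-tilted algebras, due to Buan, Marsh and Reiten \cite{BMR}, are the
endomorphism algebras of the cluster-tilting objects in the cluster category
\cite{BMRRT} of an acyclic quiver $Q$. One calls $Q$ their type. If $C$ is an
algebra of global dimension at most two and $E=\Ext^2_C(DC,C)$, then the trivial
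extension $C\ltimes E$ is known as the relation-extension of $C$. Assem,
Br\"ustle and Schiffler \cite{ABS} showed that the cluster-tilted algebras are
exactly the relation-extensions of the tilted algebras. However, many algebras
which are not tilted, and not even derived equivalent to a hereditary algebra,
also have a cluster-tilted relation-extension. The aim of this paper is to
characterise all of them.

Earlier work on this question mostly concerns the tensor algebra $T(C)$ of $E$
over $C$, of which $C\ltimes E$ is a quotient. Amiot \cite{Am} realised $T(C)$
as an endomorphism algebra in a generalised cluster category. It is
cluster-tilted when $C$ is derived equivalent to a hereditary algebra, see
\cite{Am,BFPPT}. Barot and Trepode \cite{BT} posed the problem of characterising
the algebras $C$ for which $T(C)$ is cluster-tilted, and solved it when the
quiver of $T(C)$ is cyclically oriented. The work closest to ours is that of
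Amiot and Oppermann \cite{AO1,AO2}. They showed that an algebra having the same
cluster category as $Q$ induces a grading on $Q$, and that this grading
determines its derived category. They deduced the derived equivalence
classification when $Q$ is a tree or of type $\tilde A$. See \cite{Pan} for
recent progress on comparing algebras with the same cluster category. As far as
we know, it has remained open which gradings occur for a general quiver, and
which of them come from relation-extensions.

To answer these questions, we attach to each set $V$ of points of $Q$ an
explicit algebra $\Lambda(Q,V)$ of global dimension at most two, which we call a
switched algebra (Definition \ref{def}). For $V=\emptyset$ it is the path
algebra of $Q$. In general, its quiver may have oriented cycles. Recall that $V$
is convex if every path with both ends in $V$ stays in $V$.

\begin{theorem}\label{A}
Let $C$ be an algebra of global dimension at most two. The relation-extension of
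$C$ is cluster-tilted if and only if $E\otimes_CE=0$ and $C$ is derived
equivalent to a switched algebra $\Lambda(Q,V)$ with $V$ convex. Each of these
switched algebras has itself a cluster-tilted relation-extension.
\end{theorem}

The tilted algebras of \cite{ABS} belong to the case $V=\emptyset$. Our second
theorem deals with the tensor algebra and lists the derived equivalence classes.
Let $d$ assign an integer to each arrow of $Q$. For a closed walk $c$, let
$p(c)$ and $q(c)$ be its numbers of direct and inverse arrows, and let $d(c)$ be
the sum of their degrees, the inverse arrows being counted negatively. Two
graded quivers are called \emph{similar} if some isomorphism of their underlying
graphs preserves $p(c)$ and $d(c)$ for all $c$.

\begin{theorem}\label{B}
Let $C$ be an algebra of global dimension at most two. Then $T(C)$ is
cluster-tilted of type $Q$ if and only if $C$ is derived equivalent to
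$\Lambda(Q,V)$ for some set $V$ of points of $Q$.

As $Q$ varies, the derived equivalence classes of these algebras correspond
bijectively to the similarity classes of graded acyclic quivers $(Q,d)$ with
\[2d(c)\le p(c)\quad\text{for every closed walk } c.\]
A class contains an algebra with cluster-tilted relation-extension if and only
if, in addition,
\[d(c)\le q(c)\quad\text{for every closed walk } c.\]
\end{theorem}

It follows that a quiver with $n$ points gives rise to at most $2^{n-1}-n+1$
derived equivalence classes, and we show that this bound is attained. There is a
single class exactly when $Q$ becomes a tree once parallel arrows are
identified.

Section 2 constructs the switched algebras and computes the gradings they
induce. Section 3 shows that no other gradings occur, proves the two theorems,
and ends with consequences and examples.

\section{Switched algebras}

\subsection{The definition}

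We work over an algebraically closed field $k$ and write $D=\Hom_k(-,k)$. Apart
from tensor algebras, dg algebras and the auxiliary algebras $H,H_U,H_V$ below,
all algebras are finite dimensional, basic and connected. Modules are right
modules, and paths are composed from left to right. The letters $Q,Q'$ always
denote finite connected acyclic quivers. For a point $x\in Q_0$ we write $e_x$
for its idempotent. For $S\subset Q_0$ we put $e_S=\sum_{x\in S}e_x$ and denote
by $\one_S$ the characteristic function of $S$.

Let $V\subset Q_0$ and $U=Q_0\setminus V$. An arrow \emph{enters} $V$ if it goes
from $U$ to $V$, and \emph{leaves} $V$ if it goes from $V$ to $U$. Let $H_U$ and
$H_V$ be the path algebras of the full subquivers on $U$ and $V$, and put
$H=H_U\times H_V$. Consider the $H$-$H$-bimodules
\[
M=\bigoplus_{\beta:v\to u}He_u\otimes_ke_vH,\qquad
N=\bigoplus_{\alpha:u\to v}D(e_vH)\otimes_ke_uH,
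\]
where $\beta$ runs through the arrows leaving $V$, and $\alpha$ through those
entering $V$. Thus $M=e_UMe_V$ and $N=e_VNe_U$.

\begin{definition}\label{def}
The \emph{switched algebra} $\Lambda(Q,V)$ is the quotient of the tensor algebra
of $M\oplus N$ over $H$ by the ideal generated by $M\otimes_HN$. That is,
\[
\Lambda(Q,V)=\begin{pmatrix}H_U&M\\ N&H_V\oplus(N\otimes_HM)\end{pmatrix}
\qquad\text{with } MN=0.
\]
\end{definition}

In this section we write $\Lambda=\Lambda(Q,V)$. We denote by $U^-\subset U$ the
set of starting points of the arrows entering $V$, and put $e^-=e_{U^-}$.

\subsection{The global dimension}

We have $e_U\Lambda=H_U\oplus M$ and $\Lambda/\Lambda e_U\Lambda=H_V$. There is
an exact sequence of $H_V$-$\Lambda$-bimodules
\begin{equation}\label{res}
0\to N\otimes_{H_U}e_U\Lambda\to e_V\Lambda\to H_V\to0 .
\end{equation}
As a right module, its first term lies in $\add(e^-\Lambda)$. So \eqref{res} is
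a projective resolution of the $\Lambda$-module $H_V$.

\begin{lemma}\label{gldim}
Each simple $\Lambda$-module $S$ has a projective resolution
$0\to P_2\to P_1\to P_0\to S\to0$ with $P_2\in\add(e^-\Lambda)$. In particular,
$\Lambda$ has global dimension at most two.
\end{lemma}

\begin{proof}
The simple module at a point of $V$ is the cokernel of a monomorphism between
projective $H_V$-modules. Resolve these two modules by means of \eqref{res} and
take the mapping cone.

For $u\in U$, the equality $MN=0$ gives a decomposition of $\Lambda$-modules
\[
\rad(e_u\Lambda)=\bigl(\rad(e_uH_U)\otimes_{H_U}e_U\Lambda\bigr)\ \oplus
\bigoplus_{\beta:v\to u}e_u\otimes e_vH_V .
\]
The first summand is projective because $H_U$ is hereditary. The second is a
projective $H_V$-module, so it is resolved by \eqref{res}.
\end{proof}

\subsection{The derived category}

Reverse the arrows of $Q$ which leave $V$ and give them cohomological degree
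$-1$. Give the other arrows degree $0$. Let $A$ be the path algebra of the
resulting quiver, viewed as a dg algebra with zero differential. All arrows
between $U$ and $V$ now start in $U$, so
\[
A=\begin{pmatrix}H_U&L\oplus M[1]\\0&H_V\end{pmatrix},\qquad\text{where }
L=\bigoplus_{\alpha:u\to v}He_u\otimes_ke_vH
\]
and $\alpha$ runs through the arrows of $Q$ entering $V$. We write $\per A$ for
the perfect derived category of $A$, and $\DD^b(\Lambda)$ for the bounded
derived category of finitely generated $\Lambda$-modules.

\begin{lemma}\label{der}
There is a triangle equivalence $\per A\to\DD^b(\Lambda)$ sending $e_uA$ to
$e_u\Lambda$ for $u\in U$, and $e_vA$ to $e_vH_V[-1]$ for $v\in V$.
\end{lemma}

\begin{proof}
Put $X=e_U\Lambda\oplus H_V[-1]$. The module $e_U\Lambda$ is projective, has
endomorphism algebra $H_U$, and has no nonzero morphism to $H_V$. Hence
\eqref{res} shows that $\Ext^*_\Lambda(H_V,H_V)=H_V$. It also shows that
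$\RHom_\Lambda(H_V,e_U\Lambda)$ is the complex of $H_U$-$H_V$-bimodules
\[
M\longrightarrow\Hom_{H_U}(N,H_U),\qquad m\mapsto(n\mapsto mn),
\]
placed in degrees $0$ and $1$. This map is zero, and $\Hom_{H_U}(N,H_U)\cong L$.
Therefore the graded algebra $\bigoplus_j\Hom(X,X[j])$ is isomorphic to $A$.

Replace each indecomposable summand of $X$ by a projective resolution. Since $A$
is a path algebra, choosing a cocycle for each arrow defines a morphism of dg
algebras from $A$ to the dg endomorphism algebra of $X$. By the above, it is a
quasi-isomorphism. The thick subcategory generated by $X$ contains $e_U\Lambda$
and, by \eqref{res}, also $e_V\Lambda$. By Lemma \ref{gldim}, it is all of
$\DD^b(\Lambda)$. The statement now follows from Keller's Morita theorem for dg
algebras \cite{K1}.
\end{proof}

\subsection{The induced grading}\label{sec:ind}

Let $C$ be any algebra of global dimension at most two. We write $E^i$ for the
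$i$-th tensor power over $C$ of $E=\Ext^2_C(DC,C)$, and
$T(C)=\bigoplus_{i\ge0}E^i$. The category $\DD^b(C)$ has the Serre functor
$\nu=-\otimes^{\mathbf L}_CDC$ and the Auslander-Reiten translation
$\tau=\nu[-1]$. Put
\[F=\tau^{-1}[1]=\nu^{-1}[2]=\RHom_C(DC,-)[2].\]
Let $\DD^{\le t}$ and $\DD^{\ge t}$ consist of the complexes with cohomology in
degrees $\le t$ and $\ge t$, respectively. Since $DC$ has projective dimension
at most two on either side, we have the following.
\begin{itemize}
\item[(F1)] The functors $\nu^{-1}$ and $F^{-1}$ preserve $\DD^{\ge t}$.
\item[(F2)] The functor $F$ preserves $\DD^{\le t}$, and
$H^t(FY)\cong H^t(Y)\otimes_CE$ for $Y\in\DD^{\le t}$. In particular,
$\Ext^2_C(DC,Z)\cong Z\otimes_CE$ for every module $Z$. Also, if $E^m=0$, then
$F^m$ maps $\DD^{\le t}$ into $\DD^{\le t-1}$.
\end{itemize}

For $X\in\DD^b(C)$, consider the graded algebra
$\End^F(X)=\bigoplus_{i\in\ZZ}\Hom(X,F^iX)$. One has $\End^F(C)\cong T(C)$, see
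\cite{Am}. The algebra $C$ is called \emph{$\tau_2$-finite} if $T(C)$ is finite
dimensional. By (F2), this holds if and only if $\bigoplus_{i\ge0}\Hom(Y,F^iZ)$
is finite dimensional for all $Y,Z\in\DD^b(C)$.

A \emph{grading} of $Q$ is a map $d:Q_1\to\ZZ$. It makes $kQ$ a graded algebra.
The following notion is that of \cite[3.12]{AO2}, stated without reference to
mutations. The two formulations are compared in Section \ref{sec:prel}.

\begin{definition}
The algebra $C$ \emph{induces} $(Q,d)$ \emph{by means of} $X\in\DD^b(C)$ if $C$
is $\tau_2$-finite with $|Q_0|$ simple modules, $\Hom(X,F^iX[1])=0$ for all
$i\in\ZZ$, and $\End^F(X)\cong(kQ,d)$ as graded algebras.
\end{definition}

The idempotents $e_x$ then decompose $X$ into indecomposable summands $X_x$. The
definition depends only on $\DD^b(C)$. So derived equivalent algebras of global
dimension at most two induce the same graded quivers.

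Let $d_V$ be the grading equal to $1$ on the arrows leaving $V$ and to $0$ on
all other arrows.

\begin{proposition}\label{ind}
The algebra $\Lambda(Q,V)$ induces $(Q,d_V)$, by means of an object $X$ such
that $X_u=e_u\Lambda$ for all $u\in U$.
\end{proposition}

\begin{proof}
By Lemma \ref{der}, we may work in $\per A$ and take $X=A$. We use Keller's
Calabi-Yau completion \cite[Sections 3 and 4]{K2}. Since $A$ is homologically
smooth and finite dimensional, we have $F\cong-\otimes_A\Theta$, where $\Theta$
is a cofibrant bimodule representing $\RHom_{A^e}(A,A^e)[2]$. Dualising the
standard bimodule resolution of a path algebra yields a model of $\Theta$ which
is freely generated by
\begin{itemize}
\item an arrow $\gamma^*:y\to x$ of degree $-1-|\gamma|$, with zero
differential, for each arrow $\gamma:x\to y$ of $A$ of degree $|\gamma|$;
\item a loop of degree $-2$ at each point.
\end{itemize}
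Thus $\Gamma=\bigoplus_{i\ge0}\Theta^{\otimes_Ai}$ is a dg path algebra, and
\[
H^j\Gamma=\bigoplus_{i\ge0}\Hom(X,F^iX[j]).
\]
For $j=0$, this is an identification of algebras graded by $i$.

All arrows of $\Gamma$ have degree at most $0$, so $H^j\Gamma=0$ for $j>0$.
Those of degree $-1$ are cocycles, so $H^0\Gamma$ is the path algebra on the
arrows of degree $0$. These are of two kinds. There are the arrows of $Q$ not
leaving $V$, for which $i=0$. And there are the $\gamma^*$ with $|\gamma|=-1$,
for which $i=1$; they restore the arrows leaving $V$. Hence
$H^0\Gamma=(kQ,d_V)$. For $i<0$ and $j\le1$, Serre duality gives
\[
\Hom(X,F^iX[j])\cong D\Hom(X,F^{-i-1}X[2-j])=0 .
\]
So $\End^F(X)\cong(kQ,d_V)$, and $\Hom(X,F^iX[1])=0$ for all $i$.

Finally, $\Gamma$ is finite dimensional in each cohomological degree, because
its arrows of degree $0$ form an acyclic quiver. Since $X$ generates $\per A$ as
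a thick subcategory, $\bigoplus_{i\ge0}\Hom(Y,F^iZ)$ is finite dimensional for
all $Y$ and $Z$. Thus $\Lambda$ is $\tau_2$-finite.
\end{proof}

For $r\ge0$, call $V$ \emph{$r$-convex} if, on each path of $Q$, the points of
$V$ form at most $r$ maximal runs of consecutive points. Thus $0$-convex means
empty, and $1$-convex means convex.

\begin{lemma}\label{nil}
If $V$ is $r$-convex, then $E=\Ext^2_\Lambda(D\Lambda,\Lambda)$ satisfies
$E^{r+1}=0$.
\end{lemma}

\begin{proof}
Let $S_x$ be the simple module at a point $x\notin U^-$. By Lemma \ref{gldim},
$\Ext^2_\Lambda(-,S_x)=0$, so $S_x\otimes_\Lambda E=0$ by (F2). The top of the
left module $E$ is therefore supported on $U^-$, that is, $E=\Lambda e^-E$. If
$r=0$, then $e^-=0$ and we are done. If $r\ge1$, we obtain in $T(\Lambda)$
\[
E^{r+1}=\Lambda\,(e^-E^re^-)\,E .
\]
By Proposition \ref{ind}, the space $e^-E^re^-=\Hom(e^-\Lambda,F^re^-\Lambda)$
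has a basis consisting of the paths of $Q$ which start and end in $U^-$ and
leave $V$ exactly $r$ times. Such a path, followed by an arrow entering $V$,
would meet $V$ in $r+1$ runs. Hence $e^-E^re^-=0$.
\end{proof}

\subsection{The gradings of the form $d_V$}

We now recognise the gradings $d_V$ by means of inequalities. For
$h:Q_0\to\ZZ$, let $\delta h$ be the grading with value $h(y)-h(x)$ on each
arrow $x\to y$. Two gradings are \emph{equivalent}, written $d\sim d'$, if they
differ by some $\delta h$. This happens if and only if $d(c)=d'(c)$ for all
closed walks $c$. The \emph{reflection} of $(Q,d)$ at a source or a sink
reverses the arrows at that point and changes the sign of their degrees.

Suppose that no arrow enters a set $S\subset Q_0$. We can then reflect at all
the points of $S$, in an order compatible with the arrows. The total effect is
to reverse the arrows leaving $S$ and to change the sign of their degrees. We
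call this \emph{reflecting at $S$}.

For ungraded quivers, the next lemma is due to Pretzel \cite{Pr}.

\begin{lemma}\label{sim}
Two graded acyclic quivers are similar if and only if they are related by
isomorphisms, reflections and equivalences of gradings.
\end{lemma}

\begin{proof}
These operations preserve $p(c)$ and $d(c)$. Conversely, let $(Q,d)$ and
$(Q',d')$ be similar, and identify their underlying graphs. The characteristic
function of the set of arrows of $Q$ which are reversed in $Q'$ has degree zero
on all closed walks, so it equals some $\delta h$. If $h$ is not constant, let
$S$ be the set where it is minimal. No arrow enters $S$, and every arrow leaving
$S$ is reversed in $Q'$. Reflect at $S$ and replace $h$ by $h+\one_S$. By
induction on $\max h-\min h$ we reach $Q=Q'$, and then $d\sim d'$.
\end{proof}

The following is the usual shortest path argument.

\begin{lemma}\label{pot}
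Let $m\ge0$ be an integer and $g$ a grading with $g(c)\le m\,p(c)$ for all
closed walks $c$. Then $g$ is equivalent to a grading with values in
$\{0,\dots,m\}$.
\end{lemma}

\begin{proof}
Give each walk $w$ the cost $m\,p(w)-g(w)$. Closed walks have non-negative cost.
So there is a least cost $h(x)$ of a walk from a fixed point to $x$. For an
arrow $\alpha:x\to y$, we have $h(y)\le h(x)+m-g(\alpha)$ and
$h(x)\le h(y)+g(\alpha)$. Thus $0\le g+\delta h\le m$.
\end{proof}

\begin{proposition}\label{comb}
Let $d$ be a grading of $Q$, and $r\ge0$.
\begin{itemize}
\item[\rm(a)] We have $2d(c)\le p(c)$ for all closed walks $c$ if and only if
$d\sim d_V$ for some $V\subset Q_0$.
\item[\rm(b)] If $2d(c)\le p(c)$ and $d(c)\le r\,q(c)$ for all closed walks $c$,
then $(Q,d)$ is similar to some $(Q',d_V)$ where $V$ is $r$-convex in $Q'$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The grading $2d_V+\delta\one_V$ is the characteristic function of the set of
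arrows entering or leaving $V$. Hence $2d_V(c)\le p(c)$.

Conversely, Lemma \ref{pot} gives $h$ such that $\eta=2d+\delta h$ takes its
values in $\{0,1\}$. Let $V$ be the set where $h$ is odd. By parity, $\eta$
equals $1$ exactly on the arrows entering or leaving $V$. So
$2(d-d_V)=\delta(\one_V-h)$. Since $\one_V-h$ takes even values, $d\sim d_V$.

(b) Applied to inverse walks, the second inequality reads $-d(c)\le r\,p(c)$. By
Lemma \ref{pot}, there is $\varepsilon\sim-d$ with values in $\{0,\dots,r\}$.
With $\eta$ as in (a), we have $\eta+2\varepsilon\sim0$. Writing
$\eta+2\varepsilon=\delta h$ for a new function $h$, we get
\begin{equation}\label{height}
0\le\delta h\le2r+1\qquad\text{and}\qquad d\sim-\lfloor\delta h/2\rfloor .
\end{equation}
We may assume that $d=-\lfloor\delta h/2\rfloor$.

Suppose that $\max h-\min h\ge2r+1$, and let $S$ be the set where $h$ is
minimal. No arrow enters $S$. Reflect at $S$, and put $h'=h+(2r+1)\one_S$. If
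$\alpha'$ is the reverse of an arrow $\alpha$ leaving $S$, then
\[
\delta h'(\alpha')=2r+1-\delta h(\alpha),\qquad
\lfloor\delta h'(\alpha')/2\rfloor=r-\lfloor\delta h(\alpha)/2\rfloor .
\]
On the other arrows, $\delta h'=\delta h$. The reflected grading is therefore
$-\lfloor\delta h'/2\rfloor+r\,\delta\one_S$. So \eqref{height} holds again,
while $\max h-\min h$ has decreased.

After finitely many steps, and after subtracting a constant from $h$, we reach a
quiver $Q'$ on which \eqref{height} holds with $0\le h\le2r$. Let $V$ be the set
where $h$ is odd. Since $h$ does not decrease along paths and takes at most $r$
odd values, $V$ is $r$-convex. Inspecting the parities at the two ends of an
arrow gives
\begin{equation}\label{floor}
-\lfloor\delta h/2\rfloor=d_V-\delta\lfloor h/2\rfloor ,
\end{equation}
which completes the proof.
\end{proof}

\subsection{An example}

\begin{example}\label{ex}
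Let $Q$ be the wild quiver on the left, and $V=\{2,3\}$.
\[
\xymatrix@C=40pt@R=32pt{
2\ar@<2pt>[r]^{\lambda_1}\ar@<-2pt>[r]_{\lambda_2}&3\ar[d]\\
1\ar[u]\ar[r]_\gamma&4}
\qquad\qquad
\xymatrix@C=56pt@R=32pt{
2\ar@<2pt>[r]^{\lambda_1}\ar@<-2pt>[r]_(.3){\lambda_2}&
3\ar@<-2pt>[dl]_(.6){\alpha_1}\ar@<2pt>[dl]^{\alpha_2}\\
1\ar[r]_\gamma&4\ar[u]_\beta}
\]
Then $\Lambda(Q,V)$ is given by the quiver on the right, bound by
\[
\lambda_1\alpha_2=0,\quad\lambda_2\alpha_1=0,\quad
\lambda_1\alpha_1=\lambda_2\alpha_2,\quad\beta\alpha_1=0,\quad\beta\alpha_2=0 .
\]
The first three relations present the left module $D(e_2H)$, and the last two
say that $MN=0$. Adding an opposite arrow for each relation, that is, three
arrows $1\to2$ and two more arrows $1\to4$, produces the quiver obtained from
$Q$ by mutating at $2$ and then at $3$.
\end{example}

\section{Cluster-tilted relation-extensions}

In this section, $C$ and $C'$ are algebras of global dimension at most two.

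\subsection{Preliminaries}\label{sec:prel}

Let $C$ be $\tau_2$-finite. Amiot \cite[4.10]{Am} constructs an algebraic,
Hom-finite, $2$-Calabi-Yau triangulated category $\CC(C)$. It comes with a
triangle functor $\pi:\DD^b(C)\to\CC(C)$ such that $\pi F\cong\pi$,
\[
\Hom(\pi Y,\pi Z)=\bigoplus_{i\in\ZZ}\Hom(Y,F^iZ),
\]
and $\pi C$ is a cluster-tilting object with endomorphism algebra $T(C)$. In
particular, $\pi$ is faithful and commutes with $\tau$. For $C=kQ$ one recovers
the cluster category of $Q$.

By Keller \cite{K2}, see \cite[2.5]{AO2}, $T(C)$ is the Jacobian algebra of a
reduced quiver with potential $(\overline Q_C,W_C)$. Its quiver is obtained from
that of $C$ by adding an opposite arrow for each relation in a minimal system.

Suppose that $C$ induces $(Q,d)$ by means of $X$. Then $\pi X$ is rigid and has
as many non-isomorphic indecomposable summands as $\pi C$, so it is
cluster-tilting \cite[4.5]{AIR}. Its endomorphism algebra is $kQ$. The
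recognition theorem of Keller and Reiten thus takes the following form.

\begin{theorem}[\cite{KR2}]\label{KR}
If $C$ induces $(Q,d)$ by means of $X$, then there is a triangle equivalence
$\CC(C)\to\CC(kQ)$ sending $\pi X$ to $kQ$.
\end{theorem}

Indecomposable objects of $\DD^b(C)$ with isomorphic images under $\pi$ lie in
the same $F$-orbit, because their endomorphism algebras are local. Hence the
objects with the same image as $X$ are the $X^h=\bigoplus_xF^{h(x)}X_x$ with
$h:Q_0\to\ZZ$. Clearly, $C$ induces $(Q,d+\delta h)$ by means of $X^h$.

In \cite{AO2}, induced gradings are defined using only the objects obtained from
$C$ by iterated left mutation. Any two basic cluster-tilting objects of
$\CC(kQ)$ are linked by mutations \cite[3.5]{BMRRT}, so some $X^h$ is of this
kind. By \cite[3.9]{AO2}, the two definitions therefore agree up to equivalence
of gradings. We can thus state the results of Amiot and Oppermann as follows.

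\begin{theorem}[{\cite[3.2, 3.9, 3.15]{AO2}}]\label{AO}
Let $C$ and $C'$ be $\tau_2$-finite.
\begin{itemize}
\item[\rm(a)] If $(\overline Q_C,W_C)$ is mutation equivalent to $(Q,0)$, then
$C$ induces $(Q,d)$ for some $d$.
\item[\rm(b)] Let $C$ induce $(Q,d)$ by means of $X$, and let $x$ be a source or
a sink. Then $C$ induces the reflection of $(Q,d)$ at $x$, by means of an object
whose image under $\pi$ is the mutation of $\pi X$ at $\pi X_x$.
\item[\rm(c)] If $C$ and $C'$ induce the same graded quiver, then they are
derived equivalent.
\end{itemize}
\end{theorem}

\subsection{Cluster-tilted relation-extensions are tensor algebras}

For $r\ge0$, let $R_r(C)=T(C)/\bigoplus_{i>r}E^i$. Thus $R_1(C)$ is the
relation-extension of $C$.

\begin{lemma}\label{gor}
If $R_r(C)$ is cluster-tilted, then $E^{r+1}=0$, and so $R_r(C)=T(C)$.
\end{lemma}

\begin{proof}
Put $R=R_r(C)$. Cluster-tilted algebras are Gorenstein of dimension at most one
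\cite{KR1}, so the left $R$-module $DR$ has projective dimension at most one. It
is graded and concentrated in degrees $\ge-r$, with $D(E^r)$ in degree $-r$.

Its minimal graded projective resolution stays minimal when the grading is
forgotten, so it has the form $0\to P_1\to P_0\to DR\to0$. The modules $P_0$ and
$P_1$ are generated in degrees $\ge-r$. Their components of degree $-r$ are thus
projective left $C$-modules, and they resolve $D(E^r)$. Hence the right
$C$-module $E^r$ has injective dimension at most one. By (F2),
$E^{r+1}\cong\Ext^2_C(DC,E^r)=0$.
\end{proof}

\begin{lemma}\label{type}
The algebra $T(C)$ is cluster-tilted of type $Q$ if and only if $C$ induces
$(Q,d)$ for some $d$.
\end{lemma}

\begin{proof}
Sufficiency follows from Theorem \ref{KR}. Conversely, let $B=T(C)$ be
cluster-tilted of type $Q$. Then $C$ is $\tau_2$-finite. By \cite{BIRS}, see
\cite[2.7, 2.9]{AO2}, $B$ is the Jacobian algebra of a reduced rigid quiver with
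potential obtained from $(Q,0)$ by mutations. The underlying quiver is the
ordinary quiver of $B$, which is $\overline Q_C$.

A quiver with potential having $B$ as Jacobian algebra is rigid if and only if
$\dim_kB/[B,B]=|Q_0|$. This condition depends only on $B$, so
$(\overline Q_C,W_C)$ is rigid as well. Rigidity is preserved by mutation and
excludes $2$-cycles \cite{DWZ}. Hence the underlying quivers of both families of
mutations follow the Fomin-Zelevinsky rule. Performing the above mutations in
reverse order on $(\overline Q_C,W_C)$ therefore leads to a potential on $Q$.
This potential is zero because $Q$ is acyclic. Now apply Theorem \ref{AO}(a).
\end{proof}

\begin{lemma}\label{unique}
If $C$ induces $(Q,d)$, then the graded quivers induced by $C$ are exactly those
similar to $(Q,d)$.
\end{lemma}

\begin{proof}
The similar ones are induced, by Lemma \ref{sim} and Theorem \ref{AO}(b).
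Conversely, let $C$ induce $(Q,d)$ and $(Q',d')$ by means of $X$ and $X'$. By
Theorem \ref{KR}, $\CC(kQ)\simeq\CC(C)\simeq\CC(kQ')$. We use the description of
the Auslander-Reiten quiver of a cluster category in \cite[Section 1]{BMRRT}.

If this category has finitely many indecomposables, then $Q$ and $Q'$ are Dynkin
quivers. They have the same underlying graph, namely the tree class of the
Auslander-Reiten quiver. On a tree, each closed walk has degree zero and
satisfies $p(c)=q(c)$. So the two graded quivers are similar.

Otherwise, the transjective component is the only component with finitely many
$\tau$-orbits. The summands of $\pi X$ form a section of it, and so do those of
$\pi X'$. Two sections are linked by reflections, and these are mutations at
sources or sinks. By Theorem \ref{AO}(b), we may thus assume that
$\pi X\cong\pi X'$. Then $X'\cong X^h$ for some $h$, so the graded algebras
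$(kQ',d')$ and $(kQ,d+\delta h)$ are isomorphic. Comparing their graded
bimodules $\rad/\rad^2$ gives $(Q',d')\cong(Q,d+\delta h)$.
\end{proof}

\subsection{Induced gradings are bounded}

We shall wind a sectional path around a cycle of $Q$ and watch the cohomological
degrees of its terms. The underlying principle, that the global dimension
controls the growth of the powers of $\nu$, is familiar from the theory of Serre
dimension \cite{EL}. For module categories, the next lemma is a theorem of
Bautista and Smal\o\ \cite{BS}, see also \cite{IT}. The standard proof carries
over.

\begin{lemma}\label{sec}
Let $f_i:Y_{i-1}\to Y_i$, for $i\ge1$, be irreducible morphisms between
indecomposable objects of $\DD^b(C)$, with $Y_{i-1}\not\cong\tau Y_{i+1}$ for
all $i$. Then $f_m\cdots f_1\ne0$ for all $m\ge1$.
\end{lemma}

\begin{proof}
We use the Auslander-Reiten triangles of $\DD^b(C)$, see \cite{H}. We show by
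induction that $f_m\cdots f_1$ does not factor through any $g$ such that
$(f_m,g):Y_{m-1}\oplus Z\to Y_m$ is minimal right almost split. For $m=1$, this
follows from minimality.

Let $m>1$ and suppose that $f_m\cdots f_1=gu$. Then $(f_m,g)$ annihilates the
morphism with components $f_{m-1}\cdots f_1$ and $-u$. This morphism therefore
factors through the first map $\tau Y_m\to Y_{m-1}\oplus Z$ of the
Auslander-Reiten triangle. So $f_{m-1}\cdots f_1$ factors through an irreducible
morphism $s:\tau Y_m\to Y_{m-1}$. Since $\tau Y_m\not\cong Y_{m-2}$, the pair
$(f_{m-1},s)$ extends to a minimal right almost split morphism. This contradicts
the induction hypothesis.
\end{proof}

\begin{proposition}\label{bound}
Let $C$ induce $(Q,d)$, and let $c$ be a closed walk in $Q$.
\begin{itemize}
\item[\rm(a)] We have $2d(c)\le p(c)$.
\item[\rm(b)] If $E^{r+1}=0$, then $d(c)\le r\,q(c)$.
\end{itemize}
\end{proposition}

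\begin{proof}
Put $w=d(c)$ and $q=q(c)$. Passing to inverse walks, we see that (a) amounts to
$2w+q\ge0$ for all $c$. The numbers $w$ and $q$ are additive when a closed walk
is split at a repeated point. So we may assume that $c$ passes through points
$x_0,x_1,\dots,x_l=x_0$ with $x_1,\dots,x_l$ distinct. We may also assume that
$w\ne0$. Then $Q$ is not a tree. Since $Q$ is acyclic, $l\ge2$ and $q\ge1$.

Let $C$ induce $(Q,d)$ by means of $X$. An arrow $\alpha:x\to y$ corresponds to
a morphism
\[f_\alpha:X_y\to F^{d(\alpha)}X_x .\]
The equivalence of Theorem \ref{KR} sends $\pi f_\alpha$ to a morphism between
indecomposable projective $kQ$-modules given by an element of
$\rad kQ\setminus\rad^2kQ$. Hence $\pi f_\alpha$ is irreducible. A faithful
triangle functor reflects split monomorphisms and split epimorphisms, since
these are detected by the vanishing of a map in a triangle. So $f_\alpha$ is
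irreducible. The Auslander-Reiten triangle starting at $X_y$ then also provides
an irreducible morphism
\[f'_\alpha:X_x\to F^{-d(\alpha)}\tau^{-1}X_y .\]

Run through $c$ backwards again and again. Use a translate of $f_\alpha$ for
each direct arrow $\alpha$ of $c$, and a translate of $f'_\alpha$ for each
inverse arrow. This gives an infinite sequence of irreducible morphisms
$Y_0\to Y_1\to\cdots$ with $Y_0=X_{x_0}$. Each $Y_i$ is obtained from
$X_{x_{-i}}$ (indices modulo $l$) by powers of $F$ and $\tau$. Moreover
$Y_{i+l}=GY_i$, where
\begin{equation}\label{G}
G=F^w\tau^{-q}=F^{w+q}[-q]=\nu^{-(w+q)}[2w+q].
\end{equation}

We check that $Y_{i-1}\not\cong\tau Y_{i+1}$. If $l\ge3$, these two objects
belong to distinct points of $Q$. As $Q$ is not Dynkin, their images in
$\CC(kQ)$ lie in distinct $\tau$-orbits. If $l=2$, then $q=1$ and
$\tau Y_{i+1}=F^wY_{i-1}$. This is not isomorphic to $Y_{i-1}$, because $w\ne0$
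and $\End(\pi Y_{i-1})$ is finite dimensional. Lemma \ref{sec} now gives
\begin{equation}\label{nonzero}
\Hom(Y_0,G^mY_0)\ne0\qquad\text{for all } m\ge1 .
\end{equation}

Since $Y_0$ is a bounded complex of projectives, it has no nonzero morphism to
$\DD^{\ge t}$ for $t\gg0$, nor to $\DD^{\le t}$ for $t\ll0$.

(a) Suppose that $2w+q<0$. We claim that $G$ maps $\DD^{\ge t}$ into
$\DD^{\ge t+1}$ for all $t$. If $w+q\ge0$, this follows from (F1) and the last
expression in \eqref{G}. If $w+q<0$, it follows from (F1), the expression
$G=F^{w+q}[-q]$, and $q\ge1$. The claim contradicts \eqref{nonzero}.

(b) Suppose that $w>rq$. Then $w+q>0$. By (F2), the functor
\[G^{r+1}=(F^{r+1})^{w+q}[-(r+1)q]\]
maps $\DD^{\le t}$ into $\DD^{\le t-(w+q)+(r+1)q}=\DD^{\le t-(w-rq)}$ for all
$t$. Again this contradicts \eqref{nonzero}.
\end{proof}

\subsection{The main result}

Theorems \ref{A} and \ref{B} are contained in the case $r=1$ of the following
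statement.

\begin{theorem}\label{main}
Let $C$ be an algebra of global dimension at most two, $Q$ an acyclic quiver,
and $r\ge0$.
\begin{itemize}
\item[\rm(a)] $T(C)$ is cluster-tilted of type $Q$ if and only if $C$ is derived
equivalent to $\Lambda(Q,V)$ for some $V\subset Q_0$.
\item[\rm(b)] $R_r(C)$ is cluster-tilted of type $Q$ if and only if $E^{r+1}=0$
and $C$ is derived equivalent to some $\Lambda(Q',V)$, where $Q'$ is obtained
from $Q$ by reflections and $V$ is $r$-convex in $Q'$. Each such
$\Lambda(Q',V)$ itself satisfies these conditions.
\item[\rm(c)] $\Lambda(Q,V)$ and $\Lambda(Q',V')$ are derived equivalent if and
only if $(Q,d_V)$ and $(Q',d_{V'})$ are similar.
\item[\rm(d)] Taking induced graded quivers defines a bijection from the derived
equivalence classes of algebras $C$ with $T(C)$ cluster-tilted to the similarity
classes of graded acyclic quivers with $2d(c)\le p(c)$ for all closed walks $c$.
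A class contains an algebra $C$ with $R_r(C)$ cluster-tilted if and only if
$d(c)\le r\,q(c)$ for all $c$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $T(C)$ be cluster-tilted of type $Q$. By Lemma \ref{type}, $C$ induces
some $(Q,d)$. By Propositions \ref{bound}(a) and \ref{comb}(a), $d\sim d_V$ for
some $V$. So $C$ induces $(Q,d_V)$. By Proposition \ref{ind}, so does
$\Lambda(Q,V)$, and Theorem \ref{AO}(c) shows that the two algebras are derived
equivalent. Conversely, if $C$ is derived equivalent to $\Lambda(Q,V)$, then it
induces $(Q,d_V)$, and Lemma \ref{type} applies.

(b) Let $R_r(C)$ be cluster-tilted of type $Q$. By Lemmas \ref{gor} and
\ref{type}, $E^{r+1}=0$ and $C$ induces some $(Q,d)$. By Propositions
\ref{bound} and \ref{comb}(b), $(Q,d)$ is similar to some $(Q',d_V)$ where $V$
is $r$-convex. By Lemma \ref{sim}, $Q'$ is obtained from $Q$ by reflections. By
Lemma \ref{unique}, $C$ induces $(Q',d_V)$, so it is derived equivalent to
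$\Lambda(Q',V)$ as in (a).

The converse follows from (a), since $E^{r+1}=0$ gives $R_r(C)=T(C)$, and
reflections do not change the cluster category. The last assertion is Lemma
\ref{nil}.

(c) By Lemma \ref{unique} and Theorem \ref{AO}(c), two algebras which induce
graded quivers are derived equivalent if and only if these graded quivers are
similar. Now apply Proposition \ref{ind}.

(d) By Lemma \ref{type} and the proof of (c), taking induced graded quivers
gives a well-defined injective map. Its image is as stated, by Propositions
\ref{bound}(a), \ref{comb}(a) and \ref{ind}. If $R_r(C)$ is cluster-tilted, then
$d(c)\le r\,q(c)$ by Lemma \ref{gor} and Proposition \ref{bound}(b). Conversely,
if these inequalities hold, then Proposition \ref{comb}(b) shows that the class
contains some $\Lambda(Q',V)$ where $V$ is $r$-convex, and (b) applies.
\end{proof}

\begin{corollary}\label{count}
Let $Q$ have $n$ points. The algebras $C$ with $T(C)$ cluster-tilted of type $Q$
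form at most $2^{n-1}-n+1$ derived equivalence classes. The class of
$\Lambda(Q,V)$ contains a hereditary algebra if and only if $d_V\sim0$.
\end{corollary}

\begin{proof}
Since $d_U=d_V+\delta\one_V$, the class of $\Lambda(Q,V)$ depends only on the
unordered pair $\{U,V\}$. There are $2^{n-1}$ such pairs. Number the points so
that each arrow goes from a smaller to a larger number. The sets
$V=\{1,\dots,i\}$ with $0\le i<n$ give $n$ distinct pairs, and for all of them
$d_V=-\delta\one_V\sim0$. This proves the bound. The second statement follows
from Theorem \ref{main}(c), because $kQ'=\Lambda(Q',\emptyset)$.
\end{proof}

When $Q$ is a tree, statement (ii) below is essentially \cite[3.16]{AO2}.

\begin{corollary}
The following conditions on $Q$ are equivalent.
\begin{itemize}
\item[\rm(i)] $Q$ becomes a tree when parallel arrows are identified.
\item[\rm(ii)] Every $C$ such that $T(C)$ is cluster-tilted of type $Q$ is
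derived equivalent to $kQ$.
\item[\rm(iii)] Every $C$ whose relation-extension is cluster-tilted of type $Q$
is derived equivalent to $kQ$.
\end{itemize}
\end{corollary}

\begin{proof}
Each $d_V$ is constant on parallel arrows. So (i) gives $d_V\sim0$ for all $V$,
and hence (ii). By Lemma \ref{gor}, (ii) implies (iii).

Suppose that (i) fails. Then some closed walk $c$ without repeated points has
three distinct consecutive points $x,y,z$. Reflect at all the points of $Q$ in
turn. The reflection at $x$ reverses the arrows between $x$ and $y$, but not
those between $y$ and $z$. So, just before or just after this step, we have a
quiver $Q'$ in which the two arrows of $c$ at $y$ form a path. The set $V=\{y\}$
is convex in $Q'$, and $d_V(c)=\pm1$. By Theorem \ref{main}(b) and Corollary
\ref{count}, the algebra $\Lambda(Q',V)$ violates (iii).
\end{proof}

\subsection{Remarks and examples}

\begin{itemize}
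\item[(a)] Let $C$ be the endomorphism algebra of a tilting $kQ$-module $Z$.
Then $C$ is derived equivalent to $\Lambda(Q,\emptyset)$, and
$E^2\cong\Hom(Z,F^2Z)=0$. So Theorem \ref{A} contains the statement of
\cite{ABS} that $C\ltimes E$ is cluster-tilted. The other half of their theorem,
that each cluster-tilted algebra comes from at least one tilted algebra, is not
reproved here.

\item[(b)] In Example \ref{ex}, the set $V$ is convex and the closed walk
through $1,2,3,4$ has degree $1$. So this algebra has a cluster-tilted
relation-extension of wild type, but is not derived equivalent to a hereditary
algebra.

\item[(c)] The condition $E\otimes_CE=0$ cannot be dropped from Theorem \ref{A}.
Let $Q$ be the quiver $1\to2\to3\to4\to5$, and $V=\{2,4\}$. Then $\Lambda(Q,V)$
is derived equivalent to $\Lambda(Q,\emptyset)$. The path from $1$ to $5$ has
degree $2$, so $e_1E^2e_5\ne0$ by Proposition \ref{ind}. Hence the
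relation-extension is not cluster-tilted.

\item[(d)] Let $Q$ be of type $\tilde A_{p,q}$. Up to equivalence, a grading is
given by the degree $w$ of the cycle, traversed so that it has $p$ direct
arrows. Theorem \ref{B} gives the range $-q/2\le w\le p/2$. This is the case
treated in \cite{AO2}. The class contains an algebra with cluster-tilted
relation-extension if and only if also $-p\le w\le q$. For instance, for
$(p,q)=(4,1)$ and $w=2$, every algebra of global dimension at most two in the
class has a cluster-tilted tensor algebra, and none has a cluster-tilted
relation-extension.

\item[(e)] The bound of Corollary \ref{count} is attained for every $n$. This is
clear for $n\le2$, and the next example covers the other cases.

\begin{example}
Let $Q$ have points $1,\dots,n$, with $n\ge3$, and $m_{ij}\ge1$ arrows $i\to j$
for all $i<j$, where the $m_{ij}$ are pairwise distinct. Every automorphism of
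the underlying graph fixes all the points. So $(Q,d_V)$ and $(Q,d_{V'})$ are
similar only if $d_V\sim d_{V'}$.

For $i<j<l$, the triangle $i\to j\to l\leftarrow i$ has degree $1$ if the
partition $\{U,V\}$ separates $j$ from both $i$ and $l$, and degree $0$
otherwise. Unless $\{U,V\}$ is one of the $n$ pairs singled out in the proof of
Corollary \ref{count}, some triangle $(i,j,l)$ has degree $1$. The triangles
$(x,j,l)$ with $x<j$ and $(i,j,x)$ with $x>j$ then tell which points $x$ are
separated from $j$. So they determine $\{U,V\}$, and there are exactly
$2^{n-1}-n+1$ classes.

Let $s$ be the number of $i$ such that $i$ and $i+1$ are separated. The closed
walk $1\to2\to\dots\to n\leftarrow1$ has one inverse arrow and degree
$\lfloor s/2\rfloor$. So the inequalities $d_V(c)\le q(c)$ force $s\le3$.
Conversely, let $s\le3$, and assume without loss of generality that $1\in U$.
Let $h(x)$ be the number of $i<x$ such that $i$ and $i+1$ are separated. By
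\eqref{floor}, $d_V$ is equivalent to $-\lfloor\delta h/2\rfloor$, which takes
values in $\{-1,0\}$. So the inequalities hold. Therefore exactly
\[
1+\binom{n-1}{2}+\binom{n-1}{3}=1+\binom n3
\]
of the classes contain an algebra with cluster-tilted relation-extension.
\end{example}
\end{itemize}

\end{document}
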